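\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,enumitem}
\usepackage[a4paper,margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathbb G}
\newcommand{\Db}{\mathbf D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Mc}{\mathcal M}
\newcommand{\hf}{\mathfrak h}
\newcommand{\af}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ml}{\mu^{\mathrm{loop}}}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{The loop soup field $h_\theta$: exact normalisation,\\ discrete approximation and divergence of a Wick power}
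\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jego, Lupu and Qian attached a conformally invariant field $h_\theta$ to the planar Brownian loop soup of intensity $\theta\in(0,1/2]$ and made two conjectures about it. We settle both. The first is true: on the metric graph, the occupation field to the power $1-\theta$, with independent signs on clusters, converges without renormalisation to a multiple of $h_\theta$. The second is false for every $\theta<1/2$: the first of the proposed odd Wick powers is not tight.

We also show that the normalising constant of $h_\theta$ is asymptotic to a multiple of $\gamma^{2(1-\theta)}$, and the crossing probability to a multiple of $|\log r|^{\theta-1}$. This gives the field a canonical normalisation, in which we compute its height gap.
\end{abstract}

\section{Introduction}

Let $D\ni0$ be a bounded simply connected planar domain. The Brownian loop soup $\Lc_D^\theta$ of Lawler and Werner \cite{LW} is a Poisson process of loops with intensity $\theta\ml_D$. We take $\theta\in(0,1/2]$ throughout. By Sheffield and Werner \cite{SW}, the outer boundaries of the outermost clusters then form a CLE$_\kappa$, where
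\[
2\theta=(6-\kappa)(3\kappa-8)/(2\kappa),\qquad\kappa\in(8/3,4].
\]
At $\theta=1/2$, the clusters with independent signs encode a Gaussian free field (GFF), on metric graphs \cite{LeJan,Lup16} as well as in the continuum \cite{ALS23}.

Jego, Lupu and Qian \cite{JLQ} found the field $h_\theta$ that plays this role when $\theta<1/2$. Their construction divides by a crossing probability whose exact asymptotics they left open. By analogy with Bessel processes, they predicted that $h_\theta$ is the signed occupation field to the power $1-\theta$, and that it has a full family of Wick powers. This paper is about the following question.
\begin{center}
\emph{How far does the analogy with Bessel processes hold in the plane?}
\end{center}
We show that it is exact at leading order, and that it fails at the next order unless $\theta=1/2$.

\subsection{Exact normalisation and height gap}

Give the clusters $\Cc$ of $\Lc_D^\theta$ independent uniform signs $\sigma_\Cc$. Let $\Mc_\gamma^+$ be the multiplicative chaos of the soup \cite{ABJL}, restricted to positive clusters and normalised to have mean $\d x$. We always write $a=\gamma^2/2$. Let $Z_r$ be the probability that a cluster of $\Lc_\D^\theta$ joins $e^{-1}\partial\D$ to $r\D$. Let $Z_\gamma$ be the probability that $e^{-1}\partial\D$ is joined to $0$ once an independent $a$-thick loop $\Xi_a$ at $0$ is added. By \cite[Theorem 1.2]{JLQ}, $Z_\gamma=\gamma^{2(1-\theta)+o(1)}$ and
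\[
h_\theta:=\lim_{\gamma\to0}Z_\gamma^{-1}(\Mc_\gamma^+-\d x)
\]
exists in $L^2(\P;H^{-\eps}(\mathbb C))$ for all $\eps>0$. The field jumps by $\pm c(\theta)$ across the CLE loops, where the height gap $c(\theta)\in(0,\infty)$ is implicit \cite[Theorem 1.7]{JLQ}.

\begin{theorem}[Exact normalisation]\label{T:norm}
There exists $c_*=c_*(\theta)\in(0,\infty)$ such that, as $\gamma\to0$ and $r\to0$,
\[
Z_\gamma\sim c_*\gamma^{2(1-\theta)},\qquad Z_r\sim\frac{2^{1-\theta}c_*}{\Gamma(\theta)}|\log r|^{\theta-1}.
\]
Hence $\gamma^{-2(1-\theta)}(\Mc_\gamma^+-\d x)$ converges to $\hf_\theta:=c_*h_\theta$, and every cluster has a nondegenerate Minkowski content in the gauge $r^2|\log r|^{1-\theta}$. The height gap of $\hf_\theta$ is
\begin{equation}\label{E:gap}
c_*c(\theta)=\frac{(\pi/2)^{1-\theta}}{\Gamma(1-\theta)}\,\frac{\sqrt{8\kappa}}{4-\kappa}\,\frac{\sin(\pi\kappa/4)}{|\cos(4\pi/\kappa)|}.
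\end{equation}
\end{theorem}

At $\kappa=4$ formulas are read by continuity, and \eqref{E:gap} gives the GFF value $\pi$. As $\theta\to0$ it is asymptotic to $5/(2\theta)$. Through \eqref{E:hN} below, and after halving the speed of Brownian motion, this formally matches the height gap $5/\pi$ of a single trajectory \cite{JLQc}.

Theorem \ref{T:norm} comes from an exact formula. Set
\begin{equation}\label{E:w}
w(t):=t^{-\theta}\prod_{k\ge1}(1-e^{-2kt})^{1-2\theta},\qquad\hat w(a):=\int_0^\infty e^{-at}w(t)\,\d t,\qquad b:=\int_0^\infty(t^{-\theta}-w(t))\,\d t,
\end{equation}
and $p=p(a):=\sqrt{8a/\kappa-(4/\kappa-1)^2}$, which may be imaginary.

\begin{theorem}[Conformal radius of a hole]\label{T:hole}
Let $O_1$ be the component of $0$ in the complement of the closure of the outermost cluster of $\Lc_\D^\theta$ surrounding $0$. For all $a>0$,
\[
1-\E[\CR(0,O_1)^a]=\pi^{1-\theta}\sqrt{\frac8\kappa}\;\frac{\sinh(\kappa\pi p/4)}{p\cosh(\pi p)\,\hat w(a)}.
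\]
\end{theorem}

\subsection{Construction of $h_\theta$ from a discrete loop soup}

As in \cite{JLQ}, let $D_N$ be the set of points of $\frac1N\mathbb Z^2$ joined to $0$ by a lattice path at distance at least $1/N$ from $\partial D$. Let $\Lc^\theta_{D_N}$ be the loop soup on the corresponding metric graph. Its local time $\ell_x$ has mean $\theta G_{D_N}(x,x)\sim\frac\theta{2\pi}\log N$. With $\sigma_x$ the sign of the cluster of $x$, put
\begin{equation}\label{E:hN}
h_{\theta,N}(x):=\frac{\Gamma(\theta)}{2^{1-\theta}\Gamma(2-\theta)}\,\sigma_x\,(2\pi\ell_x)^{1-\theta}.
\end{equation}
For a function $F$ on $D_N$ write $(F,f)=N^{-2}\sum_xF(x)f(x)$. Our main result proves \cite[Conjecture 1.14]{JLQ} and identifies its constant.

\begin{theorem}[Discrete approximation]\label{T:discrete}
Let $\theta\in(0,1/2]$. For every bounded continuous $f$, $(h_{\theta,N},f)\to(\hf_\theta,f)$ in law, jointly with $\Lc_{D_N}^\theta\to\Lc_D^\theta$. If $h_{\theta,N}$ is extended to be constant on the square of side $1/N$ centred at each vertex, then $h_{\theta,N}\to\hf_\theta$ in law in $H^{-\eps}(\mathbb C)$ for every $\eps>0$.
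\end{theorem}

\subsection{Wick powers and expansion of $\Mc_\gamma^+$}

Conjecture 9.11 of \cite{JLQ} asserts the convergence of the products of $h_{\theta,N}$ with the Laguerre polynomials of $\ell$ associated with the intensity $2-\theta$. The first of them is
\[
{:}h_{\theta,N}\ell{:}\,(x)=h_{\theta,N}(x)\big(\ell_x-(2-\theta)G_{D_N}(x,x)\big).
\]
The limits were predicted to be the coefficients of $\gamma^{2(1-\theta)+2k}$ in an expansion of $\Mc_\gamma^+$ whose other powers are the $\gamma^{2k}$.

\begin{theorem}[Divergence]\label{T:wick}
Let $\theta\in(0,1/2)$.
\begin{enumerate}
\item Let $f\in C_c(D)$ be nonnegative and nonzero. There are no integrable $\xi_0,\xi_1,\xi_2$ such that $(\Mc_\gamma^+,f)=\xi_0+\gamma^{2(1-\theta)}\xi_1+\gamma^2\xi_2+o(\gamma^{4(1-\theta)})$ in $L^1$.
\item There exist $f\in C_c^\infty(D)$ and $c>0$ such that, for all large $N$,
\[
\P\big(|({:}h_{\theta,N}\ell{:},f)|\ge c(\log N)^\theta\big)\ge c.
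\]
\end{enumerate}
\end{theorem}

Both parts are caused by the constant $b$ of \eqref{E:w}, which is positive exactly when $\theta<1/2$. We do not address whether another renormalisation produces odd Wick powers.

\subsection{Relation to other works}

The exponent of $Z_r$ was found in \cite{JLQa}. Enguehard \cite{Eng} and, independently, Cai and Gao \cite{CG} recently proved $Z_r\asymp|\log r|^{\theta-1}$. Both leave the existence of the limit open. Our cut scales (Section \ref{S:cut}) are close to the projection gaps of \cite{Eng}, and a functional similar to our $\Psi_S$ appears in \cite[Theorem 1.2]{CG}.

Theorem \ref{T:hole} rests on a formula for the intensity measure of cluster boundaries, which is an SLE loop measure \cite{KW,CG}. Ang, Remy and Sun \cite{ARS} used Liouville quantum gravity to obtain formulas of this type for CLE loops and for the SLE$_{8/3}$ loop. Jin, Sun and Wu \cite{JSW} give related formulas for SLE loops in the disc and the annulus. According to \cite{CG}, a work of Cai, Liu, Qian, Sun and Wu, which we have not seen, also yields $Z_r\asymp|\log r|^{\theta-1}$. Section \ref{S:exact} may overlap with these last two works, and we claim no priority for Proposition \ref{P:nu}.

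Our proof of that proposition differentiates the restriction property, an idea used in \cite{CP,BJ}. It combines this with the cancellations behind the restriction martingale \cite{LSW} and with theta function solutions of the kind used for annulus SLE \cite{BKT}.

\subsection{Organisation of the paper}
\begin{itemize}[leftmargin=*]
\item Section \ref{S:prelim} lists the results we quote and proves two estimates on the loop measure.
\item Section \ref{S:exact} proves Theorems \ref{T:norm} and \ref{T:hole}.
\item Section \ref{S:cut} shows that $\ell_x^{1-\theta}$ is compensated, in every domain at once, by a count of the scales around $x$ that no cluster crosses.
\item Sections \ref{S:conv} and \ref{S:wick} use this to prove Theorems \ref{T:discrete} and \ref{T:wick}.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

We write $\ml_O(A,B)$ for the mass of the loops in $O$ that meet both $A$ and $B$. We set $t_+^{-\theta}=0$ for $t\le0$. A cluster surrounds $z$ if $z$ is not in the unbounded component of the complement of its closure.

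\subsection{Clusters of the Brownian loop soup}

By \cite[Theorems 1.9 and 1.10]{JLQ}, each cluster has a nondegenerate Minkowski content $\mu_\Cc$ in the gauge $r^2/Z_r$, and
\begin{equation}\label{E:mink}
\mu_\Cc(f)=\lim_{\gamma\to0}\frac1{Z_\gamma}\int f(x)\big(1-(\dist(x,\Cc)\wedge1)^a\big)\d x,\qquad(h_\theta,f)=\sum_\Cc\sigma_\Cc\mu_\Cc(f),
\end{equation}
in probability and in $L^2$ respectively. By \cite[Section 2.4]{JLQ}, for simply connected $O$ with $0\in O\subset\D$,
\begin{equation}\label{E:thick}
\P(\Xi_a\subset O)=\CR(0,O)^a,\qquad\text{and}\qquad Z_\gamma\sim\int_0^1ar^{a-1}Z_r\,\d r.
\end{equation}

For a simple loop $\eta\subset\D$ around $0$, let $e^{-Y(\eta)}$ be the conformal radius at $0$ of its interior. Define $M(\eta)\le Y(\eta)$ so that the annulus between $\eta$ and $\partial\D$ is conformally equivalent to $\{e^{-M}<|z|<1\}$.

Let $\eta_k$ be the outer boundary of the $k$-th outermost cluster of $\Lc_\D^\theta$ surrounding $0$, and let $O_k$ be the hole of this cluster containing $0$. Write $\CR(0,O_k)=e^{-Y(\eta_k)-X_k}$. Given the first $k$ clusters, the loops in $O_k$ form a loop soup \cite[Section 5]{JLQ}. By \cite[Theorem 1]{QW}, $X_k$ is independent of $\eta_k$ and has the law of $X:=X_1$.

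In \cite[Section 7.2]{JLQ}, $c(\theta)$ is identified as the limit of $Z_\gamma^{-1}$ times the probability that $\Xi_a$ meets the boundary cluster of a wired loop soup. By \eqref{E:thick}, this reads
\begin{equation}\label{E:ctheta}
c(\theta)=\lim_{\gamma\to0}Z_\gamma^{-1}\,\E[1-e^{-aX}].
\end{equation}
Finally, $Y_1:=Y(\eta_1)$ has an exponential tail \cite{SSW}, and $M_1:=M(\eta_1)$ satisfies
\begin{equation}\label{E:ARS}
\E[e^{-aM_1}]=A_\kappa\frac{\sinh(\kappa\pi p/4)}{p\cosh(\pi p)},\qquad A_\kappa:=\frac{(4/\kappa-1)|\cos(4\pi/\kappa)|}{\sin(\pi\kappa/4)},
\end{equation}
by \cite{ARS} (see \cite{ALS22} for $\kappa=4$). We need \eqref{E:ARS} only for the explicit expressions in \eqref{E:gap} and Theorem \ref{T:hole}.

\subsection{The metric graph loop soup}

We work in lattice units and put $L=\log N$. Let $\G$ be the metric graph of $\mathbb Z^2$. Let $\Db$ consist of the vertices of $ND_N$ and the open edges at them; its complement is connected. From now on, \emph{local times and Green functions are multiplied by $2\pi$}. The letters $x,y$ denote vertices, and $\langle F,f\rangle=N^{-2}\sum_xF_xf(x/N)$.

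A domain $O$ is a bounded open subset of $\G$ with finite boundary, and $\E_O$ refers to the loop soup in $O$. We set $g_O(x)=G_O(x,x)$, which is $0$ off $O$. We use the FKG inequality and the following facts.

\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item \cite{LeJan} The ratio $\ell_x/g_O(x)$ has the Gamma$(\theta)$ law. The Laguerre expansion of the joint law gives
\[
\E_O[\ell_x^\alpha\ell_y^\beta]=\E_O[\ell_x^\alpha]\,\E_O[\ell_y^\beta]\;{}_2F_1\Big({-\alpha},-\beta;\theta;\frac{G_O(x,y)^2}{g_O(x)g_O(y)}\Big),\qquad\alpha,\beta>0.
\]
\item (Markov property.) For closed $K$, let $\Cc_K$ be the closure of the union of $K$ and the clusters meeting it. Given these clusters, the other loops form a soup in $\Db\setminus\Cc_K$. The Mecke formula, applied to the largest loop of each cluster, then gives
\[
\E\sum_\Cc F(\Cc,\Lc\setminus\Cc)=\E\sum_\Cc\E_{\Db\setminus\overline\Cc}[F(\Cc,\cdot)],\qquad F\ge0.
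\]
The same holds in the continuum.
\item (\cite{Lup19}, \cite[Section 4.3]{ALS20}; see \cite[Theorem 8.2]{JLQ}.) Let $\Cc_N(z,k)$ be the $k$-th outermost cluster surrounding $Nz$. After rescaling, any finite family of these converges in law, for the Hausdorff distance and jointly with the soup, to its continuum counterpart $\overline\Cc(z,k)$.
\item (From \cite{LTF}.) The loops of diameter at least $\delta R$ in a disc of radius $R$ have mass at most $C_\delta$. An annulus of radii $1\le r<R$ in the domain contains a loop surrounding its inner disc with probability at least $1-C(r/R)^c$.
\end{enumerate}
A cluster that crosses an annulus contains every surrounding loop of that annulus. Since $\diam\Cc(z,k)\to0$ as $k\to\infty$, (M3) and (M4) show that for an annulus $A\subset D$ with centre $z$ and radii $r<R$,
\begin{equation}\label{E:cross}
\limsup_{N\to\infty}\P(\text{a cluster crosses }NA)\le\P(\exists k:\overline\Cc(z,k)\text{ crosses }A)+C(r/R)^c.
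\end{equation}

\subsection{Two estimates on the loop measure}

Let $\af$ be the potential kernel, extended linearly to edges, with $\af(0)=0$ and $\af(z)=\log|z|+c_0+o(1)$. If $Z_O$ is the exit point from $O$ of Brownian motion on $\G$, then
\begin{equation}\label{E:green}
G_O(z,x)=\E_z[\af(Z_O-x)]-\af(z-x).
\end{equation}
Define
\[
B_s(x)=\{\af(\cdot-x)\le s\},\qquad B_s^\circ(x)=\{\af(\cdot-x)<s\},\qquad\varrho_O(x)=\min_{z\notin O}\af(z-x).
\]
We often omit $x$. Call $O\subset\Db$ \emph{$\delta$-admissible} if every component of $\G\setminus O$ has diameter at least $\delta N$. For such $O$, \eqref{E:green} and the Beurling estimate give
\begin{equation}\label{E:koebe}
\varrho_O(x)\le g_O(x)\le\varrho_O(x)+C_\delta.
\end{equation}
We refer to \cite[Chapter 6]{LL} for the Beurling, Harnack and gradient estimates.

\begin{lemma}\label{L:loop}
There is a constant $k_0$ such that the following holds for all $s\ge1$.
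\begin{enumerate}
\item If $O_1\subset O_2$ and $\eps:=e^{s-\varrho_{O_1}(x)}\le e^{-k_0}$, then
\[
\exp\big(-\ml_{O_2}(B_s,O_1^c)\big)=\frac{g_{O_1}(x)-s}{g_{O_2}(x)-s}\,(1+O(\eps)).
\]
\item If $k\ge k_0$ and a connected subset of $O^c$ joins $B_s$ to $\partial B_{s+k}$, then $\ml_O(B_s,\partial B_{s+k})\le Ce^{-k/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $z'\in\partial B_s$, let $Q(z,z')$ be the probability that Brownian motion from $z$ exits $O_1$ and then first hits $B_s$ at $z'$, all before exiting $O_2$. As matrices indexed by $\partial B_s$, $G_{O_1}=(I-Q)G_{O_2}$. The determinant formula for loop masses \cite[Chapter 4]{LeJan} therefore gives
\begin{equation}\label{E:det}
\ml_{O_2}(B_s,O_1^c)=-\log\det(I-Q)=\sum_{j\ge1}j^{-1}\operatorname{tr}Q^j.
\end{equation}
A nonnegative harmonic function on $O_1$ equals $1+O(\eps)$ times its value at $x$ throughout $B_s$. Applied to $z\mapsto\E_z[\af(Z_{O_i}-x)]-s$, this gives
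\begin{equation}\label{E:Gcircle}
v_i(z):=G_{O_i}(z,x)=(g_{O_i}(x)-s)(1+O(\eps)),\qquad z\in\partial B_s.
\end{equation}
Applied to $Q(\cdot,z')$, it gives $Q=\one\pi+E$, where $\pi$ is the row vector $Q(x,\cdot)$ and $|E(z,z')|\le C\eps\pi(z')$. The case $\pi=0$ is trivial. Otherwise $\det(I-E)=1+O(\eps)$, and $\pi':=\pi(I-E)^{-1}$ equals $(1+O(\eps))\pi$ entrywise. Moreover
\[
\det(I-Q)=\det(I-E)(1-\pi'\one),\qquad\pi'(I-Q)=(1-\pi'\one)\pi.
\]
Since $(I-Q)v_2=v_1$, we get $1-\pi'\one=\pi'v_1/\pi v_2$, and \eqref{E:Gcircle} concludes.

2. Use \eqref{E:det} with $O_2=O$, $O_1=O\cap B^\circ_{s+k}$ and indices in $O\cap\partial B_s$. Let $Q_\G$ be the same kernel with $\G$ in place of $O$. The Beurling estimate up to $\partial B_{s+k-1}$, followed by Harnack's inequality, gives $Q(z,z')\le Ce^{-k/2}Q_\G(x,z')$. Hence $\operatorname{tr}Q^j\le(Ce^{-k/2})^j$.
\end{proof}

\section{Modulus of cluster boundaries: proof of Theorems \ref{T:norm} and \ref{T:hole}}\label{S:exact}

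Let $\nu=\sum_k\P(\eta_k\in\cdot)$. We first state the key formula and deduce the two theorems from it.

\begin{proposition}\label{P:nu}
There are $\Lambda\in(0,\infty)$ and a function $\vartheta$ with $\vartheta(0)=1$ such that, for $a\ge0$ and measurable $F\ge0$,
\[
\nu\big[e^{-aY}F(M)\big]=\Lambda\,\vartheta(a)\int_0^\infty F(t)e^{-at}w(t)\,\d t.
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{T:norm} and \ref{T:hole}]
Let $F_0(M)$ be the probability that the soup in an annulus of modulus $M$ has no cluster surrounding the hole. By (M2), $\eta_1$ has law $F_0(M)\,\d\nu$. Proposition \ref{P:nu} then gives $\E[e^{-aY_1}]=\vartheta(a)\E[e^{-aM_1}]$. In particular $\vartheta(a)=1-O(a)$, so that
\begin{equation}\label{E:Yfinite}
\nu[Y;M\le A]<\infty\qquad\text{for all }A>0.
\end{equation}
Summing a geometric series over the nested clusters gives $\nu[e^{-aY}]=\E[e^{-aY_1}]/(1-\E[\CR(0,O_1)^a])$. Comparing with the case $F=1$ of the proposition,
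\begin{equation}\label{E:renewal}
1-\E[\CR(0,O_1)^a]=1-\E[e^{-aY_1}]\,\E[e^{-aX}]=\frac{\E[e^{-aM_1}]}{\Lambda\,\hat w(a)}.
\end{equation}

To find $\Lambda$, let $a\to\infty$. Put $\lambda=(1-2\theta)/12=(4-\kappa)^2/(8\kappa)$. The modularity of the Dedekind function gives $w(t)\sim\pi^{1/2-\theta}t^{-1/2}e^{-\pi^2\lambda/t}$ as $t\to0$. Hence $\hat w(a)\sim\pi^{1-\theta}a^{-1/2}e^{-2\pi\sqrt{\lambda a}}$. By \eqref{E:ARS}, $\E[e^{-aM_1}]\sim A_\kappa\sqrt{\kappa/(8a)}\,e^{-2\pi\sqrt{\lambda a}}$. The left side of \eqref{E:renewal} tends to $1$, so $\Lambda=A_\kappa\sqrt{\kappa/8}\,\pi^{\theta-1}$. This proves Theorem \ref{T:hole}.

As $a\to0$ we have $\hat w(a)=\Gamma(1-\theta)a^{\theta-1}-b+O(a)$, and \eqref{E:renewal} yields
\begin{equation}\label{E:Xexp}
\E[1-e^{-aX}]=\frac{a^{1-\theta}}{\Lambda\Gamma(1-\theta)}-a\,\E[Y_1]+\frac{b\,a^{2-2\theta}}{\Lambda\Gamma(1-\theta)^2}+O(a^{2-\theta}).
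\end{equation}
By \eqref{E:ctheta}, $Z_\gamma\sim c_*\gamma^{2(1-\theta)}$ with $c_*c(\theta)=2^{\theta-1}/(\Lambda\Gamma(1-\theta))$, which is \eqref{E:gap}. By \eqref{E:thick}, the monotone function $t\mapsto Z_{r=e^{-t}}$ has Laplace transform asymptotic to $2^{1-\theta}c_*a^{-\theta}$. Karamata's theorem and the monotone density theorem give the asymptotics of $Z_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:nu}]
Moduli are superadditive, so $M(\eta_k)$ dominates a sum of $k$ independent copies of $M_1$. Thus
\begin{equation}\label{E:apriori}
\nu(M\le t)\le C(1+t).
\end{equation}

\textbf{Step 1: an infinitesimal restriction property.} Let $I_\eps$ be the radial slit at $e^{iz}$, $z\in\mathbb R$, for which the conformal map $f_\eps:\D\setminus I_\eps\to\D$ fixing $0$ has $f_\eps'(0)=e^\eps$. A cluster of the soup in $\D\setminus I_\eps$ is a cluster of the soup in $\D$ exactly when no loop meets both $I_\eps$ and its outer boundary. With conformal invariance, this gives
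\begin{equation}\label{E:restr}
\nu[F]=\int\one_{\{\eta\cap I_\eps=\emptyset\}}\,e^{\theta\ml_\D(\eta,I_\eps)}F(f_\eps(\eta))\,\nu(\d\eta).
\end{equation}
Write $\mathcal A_zF$ and $\beta_z$ for the derivatives at $\eps=0$ of $F(f_\eps(\eta))$ and $\ml_\D(\eta,I_\eps)$.

The map uniformising the annulus outside $\eta$ acts on $\partial\D$ as $e^{iy}\mapsto e^{i\phi(y)}$. Let $\phi_1,\phi_2,\phi_3$ be the first three derivatives of $\phi$ at $z$. With $q=e^{-M}$, put
\[
\Theta_M(\xi)=2\sin\frac\xi2\prod_{k\ge1}\frac{1-2q^{2k}\cos\xi+q^{4k}}{(1-q^{2k})^2},\qquad H_M=\frac{2\Theta_M'}{\Theta_M},\qquad\rho=-\frac16+4\sum_{k\ge1}\frac{kq^{2k}}{1-q^{2k}}.
\]
Then $H_M(\xi)=2/\xi+\rho\xi+O(\xi^3)$ and $H_\infty(x)=\cot(x/2)$. For $z<y<z+2\pi$, let $x=y-z$, $\xi=\phi(y)-\phi(z)$ and $\mathcal D=\mathcal A_z+H_\infty(x)\partial_y$. The radial and annulus Loewner equations \cite{Zhan} give
\begin{gather*}
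\mathcal DY=-1,\qquad\mathcal DM=-\phi_1^2,\qquad\mathcal D\xi=\phi_1^2H_M(\xi)+3\phi_2,\\
\mathcal D\log\phi'(y)=\phi_1^2H_M'(\xi)-H_\infty'(x),\qquad\mathcal D\log\phi_1=\frac{\phi_2^2}{2\phi_1^2}-\frac{4\phi_3}{3\phi_1}+\rho\phi_1^2+\frac16.
\end{gather*}
By the bubble decomposition \cite{LW}, $\beta_z$ is $2\pi$ times the diagonal value at $z$ of the difference between the boundary Poisson kernels of $\D$ and of the annulus outside $\eta$. Fourier series show that this equals $1/M+\rho+1/6$ for a round annulus. Conformal covariance of the kernel then gives
\[
\beta_z=-\frac13\Big(\frac{\phi_3}{\phi_1}-\frac{3\phi_2^2}{2\phi_1^2}\Big)+\frac16+\phi_1^2\Big(\rho+\frac1M\Big).
\]

\textbf{Step 2: a test function.} Fix $\chi\in C_c^\infty(0,\infty)$. Let $v(\xi,M)$ solve
\[
\partial_Mv=\tfrac\kappa2v''+\lambda v,\qquad v(0,\cdot)=\chi,\qquad v(2\pi,\cdot)=0,\qquad v(\cdot,0)=0,
\]
where primes denote $\partial_\xi$. Since $\lambda<\kappa/8$, $v$ and its derivatives decay exponentially in $M$. Also $-v'(2\pi,\cdot)=\chi*j$, where $j$ is nonnegative by the maximum principle and has Laplace transform $\hat j(a)=p/(2\sinh\pi p)$.

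Let $\alpha=\frac{6-\kappa}{2\kappa}$ and $\alpha'=\frac{\kappa-2}{2\kappa}$, and consider $\Phi=\phi_1^\alpha\phi'(y)^{\alpha'}R(\xi,M)$ for a smooth function $R$. By Step 1,
\begin{multline}\label{E:ito}
\Big(\mathcal D+\theta\beta_z+\frac\kappa2\partial_z^2+\alpha'H_\infty'(x)-\frac{\alpha+\theta}6\Big)\Phi\\
=\phi_1^{\alpha+2}\phi'(y)^{\alpha'}\Big[\frac\kappa2R''+H_MR'+\alpha'H_M'R-\partial_MR+\Big((\alpha+\theta)\rho+\frac\theta M\Big)R\Big].
\end{multline}
The terms containing $\phi_2$ or $\phi_3$ have cancelled, because $\kappa\alpha=3-\kappa/2$ and $2\theta=\alpha(3\kappa-8)$.

Take $R=\Theta_M^{-2/\kappa}v/w(M)$. We have
\[
\frac{\Theta_M''}{\Theta_M}=\frac{H_M'}2+\frac{H_M^2}4,\qquad\partial_M\Theta_M=\Theta_M''-\frac32\rho\,\Theta_M,\qquad\partial_M\log w=-\frac\theta M+\Big(\frac12-\theta\Big)\Big(\rho+\frac16\Big),
\]
the middle identity being the heat equation for the Jacobi theta function. They turn the bracket in \eqref{E:ito} into $\Theta_M^{-2/\kappa}w^{-1}(\frac\kappa2v''+\lambda v-\partial_Mv)$, which is $0$. Since $\Theta_\infty''=-\Theta_\infty/4$, the function
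\[
F_{z,y}:=\Theta_\infty(x)^{2/\kappa}e^{-aY}\Phi=\phi'(z)^\alpha\phi'(y)^{\alpha'}\Big(\frac{\Theta_\infty(x)}{\Theta_M(\xi)}\Big)^{2/\kappa}\frac{e^{-aY}v(\xi,M)}{w(M)}
\]
therefore satisfies
\begin{equation}\label{E:pde}
\Big(\mathcal A_z+\theta\beta_z+\frac\kappa2\partial_z^2+H_\infty(x)(\partial_z+\partial_y)+\lambda-a\Big)F_{z,y}=0.
\end{equation}

\textbf{Step 3: integration.} The function $F_{z,y}$ vanishes unless $M\ge\min\operatorname{supp}\chi$. Such loops stay at a fixed distance from $\partial\D$. By Schwarz reflection and Koebe distortion, $1/\phi'$ and each derivative of $\phi$ are then uniformly bounded. So $F_{z,y}$ is smooth on $0\le x\le2\pi$, and all the derivatives we use are $O(e^{-cM})$. By \eqref{E:apriori} we may differentiate \eqref{E:restr}, which gives $\nu[(\mathcal A_z+\theta\beta_z)F_{z,y}]=0$.

By rotation invariance, $\nu[F_{z,y}]=n(x)$ depends only on $x$. Integrating \eqref{E:pde} gives $\frac\kappa2n''=(a-\lambda)n$, that is, $n''=p^2n/4$. As $n(2\pi)=0$, we obtain $-n'(2\pi)=\hat j(a)n(0)$.

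Because $\alpha+\alpha'=2/\kappa$, the factor in front of $e^{-aY}v/w$ equals $1$ at $x=0$ and at $x=2\pi$. Because $\phi'$ has mean $1$ on the circle, the relation $-n'(2\pi)=\hat j(a)n(0)$ becomes
\begin{equation}\label{E:conv}
\nu\big[e^{-aY}(\chi*j)(M)/w(M)\big]=\hat j(a)\,\nu\big[e^{-aY}\chi(M)/w(M)\big].
\end{equation}
For nonnegative $\chi_0\in C_c^\infty(0,\infty)$ and $t\ge0$, let $\psi(t)=\nu[e^{-a(Y-M)}\chi_0(M-t)/w(M)]$. By \eqref{E:conv}, $\psi(t)=\int\psi(t+r)\,e^{-ar}j(r)\,\d r/\hat j(a)$.

By the Lau--Rao theorem \cite{LR}, a continuous nonnegative function on $[0,\infty)$ that satisfies $\psi(t)=\int_0^\infty\psi(t+r)\pi(r)\,\d r$ for a probability density $\pi$ is constant. Hence $\nu[e^{-a(Y-M)};M\in\d t]/w(t)$ is a multiple of Lebesgue measure on $(0,\infty)$, as claimed.
\end{proof}

\section{Compensating the occupation field by cut scales}\label{S:cut}

In this section, constants may depend on the admissibility parameter of $O$. The only properties of $\Db$ that we use are that it has diameter $O(e^L)$ and connected complement. The results therefore also apply with $B_L^\circ(x)$ in place of $\Db$.

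\subsection{Cut scales}

Let $E_s^x$ be the intersection of two independent events:
\begin{enumerate}[label=(\roman*)]
\item no loop meets both $B_s(x)$ and the complement of $B_{s+1}^\circ(x)$;
\item the loops contained in $B_{s+1}^\circ(x)$ do not connect $B_{s-1}(x)$ to $\partial B_s(x)$.
\end{enumerate}
On $E_s^x$, no cluster joins $B_{s-1}$ to $\partial B_{s+1}$.

There is $s_0>2$ such that (ii) has probability at least $c$ for all $s\ge s_0$. To see this, cover $\partial B_{s-1/2}$ by finitely many discs of radius $\eps e^s$. By \eqref{E:cross} and the decay of continuum crossing probabilities, for small $\eps$ and large $s$ each disc is joined to $\partial B_s$ with probability at most $1/2$. The FKG inequality concludes.

By Lemma \ref{L:loop}, $(g_O(x)-s)^\theta\P_O(E_s^x)$ has a limit $k_s$ as $O\uparrow\G$. Comparing with $O=B^\circ_{s+k_0}$ and using (M4) gives $k_s\ge c$. For the soup in $O$ and $s\ge s_0$, define
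\[
J_s^x(O):=k_s^{-1}\one_{E_s^x}\one_{\{s+1<\varrho_O(x)\}}\in[0,C].
\]
Lemma \ref{L:loop} shows that, for any domain $O$ with $\varrho_O(x)\ge s+k_0$,
\begin{equation}\label{E:J}
\E_O[J_s^x]=(g_O(x)-s)^{-\theta}\big(1+O(e^{s-\varrho_O(x)})\big).
\end{equation}
If $O$ is admissible, \eqref{E:koebe} then gives, for all $s\ge s_0$,
\begin{equation}\label{E:delta}
\delta_s^x(O):=\E_O[J_s^x]-(g_O(x)-s)_+^{-\theta}=O\big((g_O(x)-s)_+^{-\theta}\,e^{s-g_O(x)}\big).
\end{equation}

\subsection{The compensated fields}

Write $g=g_\Db(x)$ and set
\[
U_x^0=\frac{\Gamma(\theta)}{1-\theta}\,\ell_x^{1-\theta},\qquad U_x^1=\Big(g-\frac{\ell_x}{2-\theta}\Big)U_x^0.
\]
Then $h_{\theta,N}=2^{\theta-1}\Gamma(1-\theta)^{-1}\sigma U^0$, and ${:}h_{\theta,N}\ell{:}$ is a nonzero constant times $\sigma U^1$. By (M1),
\begin{equation}\label{E:U}
\E_O[U_x^n]=\int_0^\infty(g-s)^n(g_O(x)-s)_+^{-\theta}\,\d s,\qquad n=0,1.
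\end{equation}
In view of \eqref{E:J} and \eqref{E:U}, we consider, for the soup in $O$,
\[
V_x^{n,S}(O):=U_x^n-\int_{s_0}^{L-S}(g-s)^nJ_s^x(O)\,\d s,\qquad S_0\le S\le L-s_0,
\]
where $S_0$ is a large constant. Put $u_{xy}=1+\log_+(N/(1+|x-y|))$, so that $G_O(x,y)\le u_{xy}+C$. Let
\[
\|f\|_*^2=N^{-4}\sum_{x,y\in\Db}|f(x/N)f(y/N)|\,u_{xy}^3.
\]

\begin{proposition}\label{P:var}
Let $O$ be admissible.
\begin{enumerate}
\item $\Var_O\langle V^{0,S},f\rangle\le CS^{-2\theta}\|f\|_*^2$.
\item If $f\in C_c(D)$ and $S=(\log L)^2$, then $\Var_O\langle V^{1,S},f\rangle\le C_fS^2$.
\end{enumerate}
\end{proposition}

The proof uses a two-point estimate. Let $W$ be either $J_s^x$ with $s_0\le s\le L-S$, or $\ell_x^\alpha$ with $\alpha\in\{1-\theta,2-\theta\}$, in which case we set $s=0$. Accordingly let $m(t)=(t-s)^{-\theta}$ or $m(t)=\Gamma(\theta+\alpha)t^\alpha/\Gamma(\theta)$. Let $\tilde W,\tilde s,\tilde m$ be objects of the same kind at $y$.

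\begin{lemma}\label{L:two}
Let $O$ be admissible, $S_0\le S\le L$ and $u_{xy}\le S/8$. If $\varrho_O(x)\wedge\varrho_O(y)\le L-S/2$, then $|\Cov_O(W,\tilde W)|\le Ce^{-cS}\|W\|_4\|\tilde W\|_4$. Otherwise, with $G=G_O(x,y)$,
\begin{equation}\label{E:two}
\Cov_O(W,\tilde W)=\frac{G^2}\theta\,m'\tilde m'+O\big((r^2+e^{-cS})\,m\tilde m\big),\qquad r:=\frac{G^2}{(g_O(x)-s)(g_O(y)-\tilde s)}\le\frac12,
\end{equation}
where $m,m'$ are evaluated at $g_O(x)$ and $\tilde m,\tilde m'$ at $g_O(y)$.
\end{lemma}

\begin{proof}
The variable $W$ depends only on the loops meeting $B_{L-S+1}(x)$, and similarly for $\tilde W$. Suppose that $\varrho_O(x)\le L-S/2$. A loop meeting both balls joins $B_{L-S/2}(x)$ to $\partial B_{L-S/4}(x)$. By Lemma \ref{L:loop}(2), such loops have mass at most $Ce^{-cS}$. Resampling them makes $\tilde W$ independent of $W$, and changes it with probability at most $Ce^{-cS}$. H\"older's inequality gives the first claim.

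For two powers of local time, \eqref{E:two} follows from (M1). Otherwise assume that $\tilde W=J_{\tilde s}^y$, and let $O'=O\setminus B_{\tilde s}(y)$. Among the loops that determine $W$, conditioning on $E^y_{\tilde s}$ just removes those that meet $B_{\tilde s}(y)$. So
\[
\E_O[W\tilde W]=\E_O[\tilde W]\,\E_{O'}[W].
\]
On $\partial B_{\tilde s}(y)$, up to factors $1+O(e^{-S/2})$, we have $G_O(\cdot,x)=G$ by the gradient estimate and $G_O(\cdot,y)=g_O(y)-\tilde s$ by \eqref{E:Gcircle}. The strong Markov property at the hitting time of this ball gives
\[
g_O(x)-g_{O'}(x)=\frac{G^2}{g_O(y)-\tilde s}\big(1+O(e^{-S/2})\big).
\]
Now apply \eqref{E:J} or (M1) in $O'$ and expand $m$ to first order. Since $\tilde m'=-\theta\tilde m/(g_O(y)-\tilde s)$, this yields \eqref{E:two}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:var}]
1. Cut $[s_0,L-S]$ into blocks contained in $[L-2S',L-S']$, where $S'=2^jS$. The integrals of $J^x$ and $J^y$ over one block have covariance at most $CS'^{-2\theta}u_{xy}^3$ in absolute value. When $u_{xy}>S'/8$ this follows from the trivial bound $CS'^2$, and otherwise from Lemma \ref{L:two}. The same argument with $S'=L$ gives $|\Cov_O(U_x^0,U_y^0)|\le CL^{-2\theta}u_{xy}^3$. It remains to sum the standard deviations.

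2. All covariances are $O(L^4)$, and $L^4e^{-cS}\to0$. The pairs with $u_{xy}>S/8$ form a fraction $O(e^{-cS})$ of all pairs, so only the case \eqref{E:two} matters. There $g=L+O(1)$ and $g_O(x)\ge L-S/2$. Sum \eqref{E:two} over the constituents of $V^{1,S}$. By \eqref{E:U}, the terms $m'$ add up to the derivative at $t=g_O(x)$ of
\[
t\mapsto\int_{[0,s_0]\cup[L-S,t]}(g-s)(t-s)^{-\theta}\,\d s,
\]
which is $O(S)$. The terms in $r^2$ contribute $O(G^4)$, because $\int_{s_0}^{L-S}(g-s)(g_O(x)-s)^{-2-\theta}\d s+L^{-\theta}\le C$. The covariance is thus $O(S^2u_{xy}^4)$, which gives the claim.
\end{proof}

\subsection{The mass of a cluster}

Let $\Cc$ be either $\Cc_K$ or the closure of one cluster of the soup in $\Db$. Assume that $O=\Db\setminus\Cc$ is admissible, and evaluate $J(O)$ and $V(O)$ on the loops outside $\Cc$. Set
\[
\zeta_x^{n,S}=\big(V_x^{n,S}(\Db)-\E_\Db V_x^{n,S}\big)-\big(V_x^{n,S}(O)-\E_OV_x^{n,S}\big).
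\]
When $\Cc=\Cc_K$, (M2) shows that $\zeta$ is centred and obeys the bounds of Proposition \ref{P:var}. The local times of the two soups agree on $O$. So \eqref{E:U} gives the exact identity
\begin{align}\label{E:master}
U_x^n\one_{\{x\in\Cc\}}=\zeta_x^{n,S}&+\int_{[0,s_0]\cup[L-S,\infty)}(g-s)^n\big[(g-s)_+^{-\theta}-(g_O-s)_+^{-\theta}\big]\d s\\
&+\int_{s_0}^{L-S}(g-s)^n\big[J_s(\Db)-J_s(O)+\delta_s(O)-\delta_s(\Db)\big]\d s.\notag
\end{align}
Suppose that $B_{s+1}(x)$ does not meet $K$ or, in the case of one cluster, does not contain $\Cc$. Then
\begin{equation}\label{E:tip}
J_s(\Db)-J_s(O)=J_s(\Db)\one_{\{|s-\varrho_O(x)|\le1\}}.
\end{equation}
Indeed, if $s+1<\varrho_O$, the loops of $\Cc$ do not affect $E_s^x$. If $s-1>\varrho_O$ and $B_{s+1}\subset\Db$, a cluster joins $B_{s-1}$ to $\partial B_{s+1}$, so $E_s^x$ fails.

Define the depth $T_x=(L-\varrho_O(x))_+$ and the function
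\[
\Psi_S(t)=\int_0^{t\wedge S}(S-r)^{-\theta}\,\d r.
\]
If $g=L+O(1)$ and \eqref{E:tip} holds for all $s\le L-S$, then \eqref{E:koebe}, \eqref{E:delta} and \eqref{E:master} give
\begin{equation}\label{E:first}
U_x^0\one_{\{x\in\Cc\}}=\zeta_x^{0,S}+\Psi_S(T_x)+O\big((1+(S-T_x)_+)^{-\theta}\big).
\end{equation}
This remains true if $T_x\wedge L$ is changed by $O(1)$. We will average it over $S$, using
\begin{equation}\label{E:laplace}
\int_0^\infty ae^{-aS}\Psi_S(t)\,\d S=\frac{\Gamma(1-\theta)}{a^{1-\theta}}(1-e^{-at}),\qquad\int_0^\infty\frac{ae^{-aS}\,\d S}{(1+(S-t)_+)^\theta}\le1-e^{-at}+Ca^\theta.
\end{equation}

\section{Convergence of $h_{\theta,N}$: proof of Theorem \ref{T:discrete}}\label{S:conv}

Write $\mu_\Cc^N(f)=\langle U^0\one_\Cc,f\rangle$. We first control the small clusters, and then identify the limit of each large one.

\textbf{Step 1: small clusters and tightness.} For $\delta\in[1/N,1]$, let $K_\delta$ be the grid of lattice lines with spacing $\lceil\delta N\rceil$. It meets every cluster of diameter larger than $3\delta N$. The set $\Db\setminus\Cc_{K_\delta}$ has connected complement, so the constants below do not depend on $\delta$.

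Take $n=0$ and $S=S_0$ in \eqref{E:master}. By \eqref{E:delta} and \eqref{E:tip}, the two integrals are $O(d_x)$, where $d_x=1+\log_+(N/(1+\dist(x,K_\delta)))$. Proposition \ref{P:var} gives, for $f\ge0$,
\begin{equation}\label{E:large}
\E\Big[\sum_{\diam\Cc>3\delta N}\mu_\Cc^N(f)^2\Big]\le\E\big[\mu^N_{\Cc_{K_\delta}}(f)^2\big]\le C\|f\|_*^2+C\langle d,f\rangle^2.
\end{equation}
For the indicator of a square of side $O(\delta)$, the right side is $O(\delta^4\log^3(2/\delta))$. Sum over $O(\delta^{-2})$ overlapping squares, and then over dyadic values of $\delta$. Clusters of bounded diameter contribute $O(L^2/N^2)$. We obtain
\begin{equation}\label{E:small}
\E\Big[\sum_{\diam\Cc\le3\delta N}\mu_\Cc^N(1)^2\Big]+N^{-4}\sum_{|x-y|\le\delta N}\E[\sigma_xU_x^0\,\sigma_yU_y^0]\le C\delta^2\log^3(2/\delta).
\end{equation}
The squared $H^{-\eps}$ norm is dominated by the energy for the kernel $|x-y|^{2\eps-2}$. So \eqref{E:small} bounds $\E\|h_{\theta,N}\|^2_{H^{-\eps}}$ uniformly in $N$, for every $\eps\in(0,1)$. Tightness follows from Rellich's theorem.

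By \eqref{E:large} and \eqref{E:small}, $\E[(h_{\theta,N},f)^2]\le C\delta\|f\|_\infty^2+C_\delta\langle1,f^2\rangle$. The covariance of $h_\theta$ is integrable. It is therefore enough to treat $f\in C_c(D)$, which we now fix.

\textbf{Step 2: reduction to finitely many clusters.} Take $\delta<\dist(\operatorname{supp}f,\partial D)$ and $\delta'\ll\delta$. Call a cluster good if one of its loops surrounds a disc of radius $\delta'N$. Suppose that the cluster of $x\in N\operatorname{supp}f$ has diameter larger than $3\delta N$ and is not good. Then the annulus with centre $x$ and radii $\delta'N,\delta N$ has no surrounding loop, which is a decreasing event. By FKG, (M4) and \eqref{E:large},
\[
\E\Big[\sum_{\diam\Cc>3\delta N,\ \Cc\text{ not good}}\mu_\Cc^N(|f|)\Big]\le C(\delta'/\delta)^c\,\E\big[\mu^N_{\Cc_{K_\delta}}(|f|)\big]\le C_{\delta,f}\,\delta'^c.
\]
Every good cluster is some $\Cc_N(z,k)$ with $z\in\delta'\mathbb Z^2\cap D$. By (M3), the largest index $k$ needed is tight. Together with \eqref{E:small}, this shows that $(h_{\theta,N},f)$ is approximated in probability, uniformly in large $N$, by the contribution of a large finite list of clusters $\Cc_N(z_i,k_i)$. The same holds for $(h_\theta,f)$ by \eqref{E:mink}.

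\textbf{Step 3: one cluster.} Couple the soups so that the convergence in (M3) is almost sure. Let $\Cc_N$ be a cluster of the list and $\Cc$ its limit. A fixed Brownian loop of $\Cc$ contains a circuit that separates two points of $\Cc$ and is stable under small perturbations. So any discrete cluster close enough to $\Cc$ contains the discrete loop approximating it. This has two consequences. First, two clusters of the list coincide for large $N$ if and only if their limits do. Second, up to an event of small probability, $\Cc_N$ contains a loop of diameter at least $\delta''N$, for a fixed $\delta''>0$.

By (M4), the expected number of clusters containing such a loop is bounded. By (M2) and Proposition \ref{P:var}, the sum over these clusters of $\langle\zeta^{0,S},f\rangle^2$ has mean $O(S^{-2\theta})$.

Apply \eqref{E:first} with $T_x$ replaced by $\log_+(N/\dist(x,\Cc_N))$, and integrate against $ae^{-aS}\d S$ over $[S_0,L-s_0]$. By \eqref{E:laplace} and Hausdorff convergence,
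\[
e^{-aS_0}\mu^N_{\Cc_N}(f)-\frac{\Gamma(1-\theta)}{a^{1-\theta}}\int f(x)\big(1-(\dist(x,\Cc)\wedge1)^a\big)\d x\longrightarrow0
\]
in probability, as $N\to\infty$ and then $a\to0$. For the error term we used that $\overline\Cc$ has zero area. By \eqref{E:mink} and Theorem \ref{T:norm},
\[
\mu^N_{\Cc_N}(f)\longrightarrow2^{1-\theta}\Gamma(1-\theta)\,c_*\,\mu_\Cc(f)\qquad\text{in probability}.
\]
Since $h_{\theta,N}=2^{\theta-1}\Gamma(1-\theta)^{-1}\sigma U^0$, giving the same sign to corresponding clusters completes the proof.\qed

\section{The next order: proof of Theorem \ref{T:wick}}\label{S:wick}

In this section $\theta<1/2$, so that $b>0$.

\subsection{The expansion of $\Mc_\gamma^+$}

\begin{proof}[Proof of Theorem \ref{T:wick}(1)]
Let $E$ be the event that $\operatorname{supp}f$ lies in the interior $\Omega$ of the outer boundary of a negative outermost cluster. It has positive probability. Given that cluster, $\Mc_\gamma^+$ has mean $(\CR(x,O)/\CR(x,D))^a\d x$ in each hole $O$, and no mass elsewhere in $\Omega$ (see \cite[Section 5]{JLQ}). By \cite[Theorem 1]{QW},
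\[
\E[(\Mc_\gamma^+,f);E]=\E[e^{-aX}]\int f(x)\,\E\Big[\Big(\frac{\CR(x,\Omega)}{\CR(x,D)}\Big)^a;E\Big]\d x.
\]
The integral is positive and smooth at $a=0$, because $Y_1$ has an exponential tail. By \eqref{E:Xexp}, the left side has a nonzero term of order $a^{2-2\theta}$. Since $1<2-2\theta<2-\theta$, this is incompatible with the expansion in the statement.
\end{proof}

\subsection{The first odd Wick power}

Let $K$ be the vertical axis, $\Cc=\Cc_K$ and $O=\Db\setminus\Cc$. All estimates below are uniform for $x/N$ in a fixed closed disc of $D\setminus K$, and $f\ge0$ is a nonzero smooth function supported in that disc. Define
\begin{equation}\label{E:e}
e_x:=\int_{s_0}^\infty\big[J_s^x(\Db)\one_{\{|s-\varrho_O(x)|\le1\}}+\delta_s^x(O)\big]\d s.
\end{equation}
This is the error made by the compensation at the scale where $\Cc$ stops approaching $x$. It is bounded by \eqref{E:delta}, and it vanishes if $x\in\Cc$. We need tail bounds on the depth $T_x$, and the fact that $e_x$ is negative on average.

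\begin{lemma}\label{L:tails}
For $1\le t\le L$, both $\P(T_x\ge t)$ and $\|\langle\one_{\{T\ge t\}},f\rangle\|_2$ are $O(t^{\theta-1})$. For large $N$, $\int_0^L\P(t\le T_x\le L/2)\,\d t\ge cL^\theta$. For every fixed $A'$,
\begin{equation}\label{E:lattice}
\P(T_x\ge L-A',\ x\notin\Cc)=o(L^{\theta-1}).
\end{equation}
\end{lemma}

\begin{proposition}\label{P:tip}
For every $\eps>0$ there is $t_0$ such that, whenever $t_0\le t\le L$,
\[
\E[e_x;T_x\ge t]\le-\tfrac b2\,\P(t\le T_x\le L/2)+\eps t^{\theta-1}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:wick}(2)]
Take $n=1$ and $S=(\log L)^2$ in \eqref{E:master}, and consider the terms in turn.
\begin{itemize}[leftmargin=*]
\item By Proposition \ref{P:var}, $\|\langle\zeta^{1,S},f\rangle\|_2=O(S)$.
\item The integral over $[L-S,\infty)$ is $O(S^2)$.
\item By \eqref{E:delta} and \eqref{E:tip}, the integral over $[s_0,L-S]$ is $T_xe_x+O(S)$.
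\item The integral over $[0,s_0]$ is $O(1+T_xL^{-\theta})$ if $T_x\le L/2$, and $O(L^{1-\theta}+L(1+g_O)^{-\theta}\one_{\{x\notin\Cc\}})$ otherwise. By Lemma \ref{L:tails}, its $L^1$ norm is at most $C(A'^{-\theta}+o(1))L^\theta$ for every $A'$.
\end{itemize}
Therefore $\langle U^1\one_\Cc,f\rangle=\langle Te,f\rangle+o(L^\theta)$ in $L^1$. Integrating Lemma \ref{L:tails} and Proposition \ref{P:tip} over $t$ gives $\|\langle Te,f\rangle\|_2\le CL^\theta$ and $\E\langle Te,f\rangle\le-cL^\theta$. By the Paley--Zygmund inequality, $|\langle U^1\one_\Cc,f\rangle|\ge cL^\theta$ with probability at least $c$.

By Lemma \ref{L:tails}, we can choose the support of $f$ so small that it is joined to $K$ with probability at most $1/2$. Explore the clusters of its vertices one at a time. By (M2), at least $k$ of them reach $K$ with probability at most $2^{-k}$. So, with probability bounded below, a single cluster $\Cc'$ has $|\langle U^1\one_{\Cc'},f\rangle|\ge c'L^\theta$. Given the soup and the other signs, at least one of the two values of $\sigma_{\Cc'}$ then gives $|\langle\sigma U^1,f\rangle|\ge c'L^\theta$.
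\end{proof}

\subsection{Proof of Lemma \ref{L:tails} and Proposition \ref{P:tip}}

\begin{proof}[Proof of Lemma \ref{L:tails}]
Comparing \eqref{E:first} at $S$ and at $S_0$ gives $\Psi_S(T_x)=\zeta_x^{0,S_0}-\zeta_x^{0,S}+O(1)$. Hence $\E[\Psi_S(T_x)]$ and $\|\langle\Psi_S(T),f\rangle\|_2$ are bounded. The upper bounds follow, as $\Psi_S(t)\ge S^{1-\theta}\one_{\{t\ge S\}}$.

Next apply \eqref{E:first} with $K$ replaced by $K_A=\G\setminus B^\circ_{L-A}(x)$ and $S=A+2$. It gives $\E[U_x^0;x\in\Cc_{K_A}]\ge A^{1-\theta}-C\ge1$ for a large constant $A$. With probability at least $c$, some loop meets $K$ and makes a circuit around $x$ inside $B^\circ_{L-A}$. By FKG, $\E[U_x^0;x\in\Cc]\ge c$. So \eqref{E:first} and the upper bound give, for large $S\le L-s_0$,
\[
\int_0^S(S-t)^{-\theta}\,\P(T_x\ge t)\,\d t=\E[\Psi_S(T_x)]\ge c/2.
\]
The range $t\le\eps S$ contributes $O(\eps^\theta)$. Hence $\P(T_x\ge\eps S)\ge c'S^{\theta-1}$ for a small fixed $\eps$. Since $\P(T_x>L/2)\le CL^{\theta-1}$, we get $\P(t\le T_x\le L/2)\ge c''t^{\theta-1}$ for $1\le t\le\eps'L$, with $\eps'$ small. This proves the lower bound.

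Finally, $\ell_x\to\infty$ in probability, so the loops through $x$ cover $B_{A'}(x)$ with probability tending to $1$. This event is increasing, and on it $T_x\ge L-A'$ forces $x\in\Cc$. FKG gives \eqref{E:lattice}.
\end{proof}

For Proposition \ref{P:tip} we first treat a model configuration. This is where $b$ enters.

\begin{lemma}\label{L:circle}
Let $e'$ be defined by \eqref{E:e}, with $\Db$ replaced by $B^\circ_{L'}(x)$ and $K$ by $K'=\G\setminus B^\circ_{L'-A}(x)$. Then $\limsup_{A\to\infty}\limsup_{L'\to\infty}\E[e']\le-b$.
\end{lemma}

\begin{proof}
Let $\Cc'=\Cc_{K'}$, let $T'\ge A$ be the corresponding depth, and put $s'=L'-A$. Let $E'$ be the event that there are three loops as follows: one joining $B_{s'-2\sqrt A}$ to $\partial B_{s'+2\sqrt A}$, and a surrounding loop in each of the annuli
\[
B^\circ_{s'+2\sqrt A}\setminus B_{s'+\sqrt A}\qquad\text{and}\qquad B^\circ_{s'-\sqrt A}\setminus B_{s'-2\sqrt A}.
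\]
By Lemma \ref{L:loop}(1) and (M4), $\P(E')\ge1-CA^{-\theta/2}$. On $E'$ we have $T'\ge A+\sqrt A$.

We first bound $\E[U_x^0;x\in\Cc']$. Enlarge $B^\circ_{L'}$ to a disc of comparable radius and apply \eqref{E:cross}. With the estimates of Gr\"otzsch and Koebe, this gives for $t>A$
\[
\limsup_{L'\to\infty}\P(T'\ge t)\le\sum_k\P\big(M(\eta_k)\le A+C,\ Y(\eta_k)+X_k\ge t-C\big)+Ce^{-c(t-A)}.
\]
Integrate against $ae^{-at}\d t$. By \eqref{E:Yfinite} and the independence of $X_k$ and $\eta_k$,
\[
\limsup_{L'\to\infty}\E[1-e^{-aT'}]\le\nu(M\le A+C)\,\E[1-e^{-aX}]+C_A\,a.
\]
In particular $T'$ is tight. Now take expectations in \eqref{E:first}, average over $S\ge A+2$ using \eqref{E:laplace}, and let $a\to0$. By \eqref{E:Xexp} and Proposition \ref{P:nu},
\begin{equation}\label{E:ub}
\limsup_{L'\to\infty}\E[U_x^0;x\in\Cc']\le\int_0^{A+C}w(t)\,\d t=\frac{A^{1-\theta}}{1-\theta}-b+O(A^{-\theta}).
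\end{equation}

On the other hand, take expectations in \eqref{E:master} with $n=0$, $g=L'$ and $S=A+2$. The contribution of $[0,s_0]$ vanishes as $L'\to\infty$, because $T'$ is tight. The remaining integrals add up to $(A+2)^{1-\theta}/(1-\theta)+e'$, with an error that is $O(e^{-A})$ on $E'$ and $O(1)$ otherwise. Hence
\[
\E[U_x^0;x\in\Cc']=\frac{A^{1-\theta}}{1-\theta}+\E[e']+O(A^{-\theta/2})+o(1)\qquad\text{as }L'\to\infty.
\]
Comparing with \eqref{E:ub} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:tip}]
We explore the soup towards $x$ until what remains looks like the model configuration. Write $T=T_x$, and call $L-\af(z-x)$ the depth of a point $z$. Fix $A$ large. By Lemma \ref{L:circle}, choose $A'>2A$ such that $\E[e']\le-b/2$ whenever $L'\ge A'$. By \eqref{E:lattice} we may assume that $t\le L-A'$.

For $j\in\{t,t+1,\dots\}$, let $\mathcal F_j$ be generated by the loops not contained in $B^\circ_{L-j}$. Let $d_j\le L$ be the largest depth that these loops reach, and let $\tau$ be the first $j$ with $d_j\le j+A$. Since $\{T\ge j\}\in\mathcal F_j$, the event
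\[
H=\{T\ge\tau,\ \tau\le L-A'\}
\]
belongs to $\mathcal F_\tau$.

\textbf{Step 1: the cluster survives past $\tau$.} We claim that
\begin{equation}\label{E:survive}
\P(t\le T\le\tau+A-1)\le C\big(e^{-cA}+(A/t)^\theta\big)t^{\theta-1}.
\end{equation}
Let $E_1$ be the event that some loop goes from depth $t-A$ to beyond depth $t+A$, and that there is a surrounding loop between depths $t-A$ and $t$. It is increasing. By FKG, Lemma \ref{L:loop}(1) and (M4),
\[
\P(E_1^c\mid T\ge t)\le C\big(e^{-cA}+(A/t)^\theta\big).
\]
Let $E_2$ be the event that no loop outside $\Cc$ goes from depth $T-A+1$ to depth $T$. By (M2) and Lemma \ref{L:loop}(2), $\P(E_2^c\mid T\ge t)\le Ce^{-cA}$.

On $E_1\cap E_2\cap\{T\ge t\}$ we have $d_t>t+A$ and $T>t+A$. Take the index $j$ in $[T-A,T-A+1)$. By $E_2$, $d_j\le T\le j+A$. Hence $t<\tau\le j$, and
\[
T\ge d_j\ge d_{\tau-1}>\tau-1+A.
\]
With Lemma \ref{L:tails}, this proves \eqref{E:survive}.

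\textbf{Step 2: comparison with the model.} On $H$, given $\mathcal F_\tau$, the loops in $B^\circ_{L'}$ with $L'=L-\tau\ge A'$ form a loop soup. Define $\Cc'$, $e'$ and $E'$ from this soup as in Lemma \ref{L:circle}. By the definition of $\tau$, no other loop enters $B^\circ_{L'-A}$.

On $E'\cap\{T>\tau+A-1\}$, the three loops of $E'$ belong to both $\Cc$ and $\Cc'$. So these two sets agree inside the inner surrounding loop, and $e_x=e'$. It follows that
\[
\E[e_x;H]\le-\tfrac b2\,\P(H)+CA^{-\theta/2}\,\P(T\ge t)+C\,\P(t\le T\le\tau+A-1).
\]
Moreover $\P(H)\ge\P(t\le T\le L/2)-\P(t\le T<\tau)$. On $\{T\ge t\}\setminus H$, either $t\le T<\tau$ or $T>L-A'$. By \eqref{E:lattice}, the second case contributes $o(L^{\theta-1})$ to $\E[e_x;T\ge t]$. We conclude with \eqref{E:survive}, taking first $A$ and then $t_0$ large.
\end{proof}

\end{document}
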